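\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\RP}{{\mathbb R}{\mathbb P}}
\newcommand{\CP}{{\mathbb C}{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\proofend}{\hfill$\Box$\bigskip}

\begin{document}

\title{Connected real algebraic varieties through given points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, for each $1\le m<n$, a generic configuration of $N$ points in $\RP^n$ lies on a nonsingular real complete intersection whose real part is an $m$-sphere and whose equations have degree $O(N^{1/n})$. This determines, in every dimension and codimension, the order of the number of points that can always be joined by a real variety of a given degree.
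\end{abstract}

\medskip

{\bf MSC-2020 classification:} Primary 14P25, Secondary 14M10, 52C10

\section{Introduction}

Restrictions on the topology of real algebraic varieties are often obtained by drawing an auxiliary variety through well-chosen points and applying B\'ezout's theorem. The method is much stronger when the points lie on one connected component of the auxiliary variety. A parameter count says nothing about this: already nine points of $\RP^2$ need not lie on one component of a cubic. One is thus led to ask how many points can always be joined by a component of a real variety of given dimension and degree. For plane curves the question goes back to V.~Rokhlin and is discussed by A.~Degtyarev and V.~Kharlamov \cite[Section 4.7]{DK}.

The usual source of connected varieties is a parameterization. By a theorem of J.-Y.~Welschinger \cite{We}, any $3\delta-1$ generic points of $\RP^2$ lie on a real rational curve of degree $\delta$. In $\RP^n$, rational curves of degree $\delta$ join on the order of $\delta$ generic points, and graphs of polynomials of degree $\delta$ join on the order of $\delta^{n-1}$ points. Without the connectedness requirement, the corresponding orders are $\delta^{n/(n-1)}$ for curves and $\delta^n$ for hypersurfaces. We know of no published lower bound with the latter exponents.

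The aim of this paper is to show that connectedness costs only a constant factor in the degree, whatever the dimension and the codimension. We prove that any $N$ points of $\RP^n$ lie on one connected component of a real variety of dimension $m$ and degree $O(N^{1-m/n})$, and that this order is optimal. For instance, $N$ points of $\RP^3$ can be joined by a curve of degree $O(N^{2/3})$. For generic points, the variety can be taken to be a nonsingular complete intersection whose entire real part is a sphere. The precise statements are Theorems \ref{t-sphere} and \ref{t-growth}.

We start with $\RP^n$ and lower the dimension by one at a time, keeping the points close to a single component. Each passage consists of three steps:
\begin{itemize}
\item[(1)] a packing estimate, which shows that few components of a hypersurface section take part in separating the given points,
\item[(2)] an application of the Borsuk--Ulam theorem, which turns this estimate into a section, possibly very singular, that joins all the points,
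\item[(3)] a smoothing of this section that preserves connectedness and multiplies the degree by a bounded factor.
\end{itemize}
When dimension one is reached, we discard the superfluous components.

The closest earlier result is the theorem of B.~Chazelle and E.~Welzl \cite{CW}: any $N$ points of $\R^n$ have a spanning tree that crosses every hyperplane $O(N^{1-1/n})$ times. H.~Kaplan, J.~Matou\v sek, and M.~Sharir \cite{KMS} reproved it by the polynomial method; their connected sets combine algebraic pieces with straight segments. Our result for curves says that the tree can be replaced with an algebraic curve of degree $O(N^{1-1/n})$.

Several ingredients have well-known prototypes. Step (1) is an analogue of the packing lemmas of \cite{CW,Hau}, with one hypersurface of large degree in place of an arrangement. Its proof combines a double count familiar from random sampling \cite{CS,Hau} with polar varieties, used as in the construction of roadmaps \cite{Ca}. The Borsuk--Ulam theorem is applied to spaces of polynomials in \cite{ST,GK} and to sign changes in \cite{HR}. The smoothing of curves is in the spirit of \cite{Br}, and the selection of one component is a quantitative form of Witt's theorem on signs \cite{Wi}.

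\vskip5pt

The text is arranged as follows. Section \ref{s-prep} fixes the notation and collects auxiliary facts. The results are stated in Section \ref{s-res}. Steps (1) and (2) are carried out in Section \ref{s-sect}. Step (3) and the construction of the spheres occupy Section \ref{s-sphere}, and Section \ref{s-growth} treats arbitrary configurations.

\section{Preparation}\label{s-prep}

\subsection{Functions and complete intersections}

Fix $n\ge2$. All constants below depend only on $n$. Homology is taken with coefficients in $\Z/2$, and $\RP^n$ carries the round metric.

For an even $e\ge2$, let $V_e$ be the space of functions $F(x)/|x|^e$ on $\RP^n$, where $F$ is a real form of degree $e$. We have $1\in V_e\subset V_{e+2}$. The functions of $V_2$ separate points, and their differentials span every cotangent space. If $a\in V_e$ and $b\in V_{e'}$, then $ab$ and $\langle da,db\rangle$ belong to $V_{e+e'}$. Indeed, if $F$ and $G$ are the numerators of $a$ and $b$, then the numerator of $\langle da,db\rangle$ is $|x|^2\,\nabla F\cdot\nabla G-ee'FG$.

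\begin{definition}
Let $1\le m\le n$. An {\it $(m,e)$-manifold} is a set
$$Y=\{f_1=\dots=f_{n-m}=0\}\subset\RP^n,\qquad f_i\in V_e,$$
such that $df_1,\dots,df_{n-m}$ are independent at each point of $Y$. The numerators of the $f_i$, as forms of degree $e$, define a scheme $X\subset\CP^n$. We call $Y$ {\it nonsingular} if $X$ is nonsingular of dimension $m$, and {\it factorial} if, in addition, $\Pic X$ is generated by $\cO_X(1)$.
\end{definition}

A small change of the equations moves $Y$ by a small isotopy. The same holds for $Y$ together with one regular level set of a function on $Y$, or with two such level sets meeting transversally. We use this, as well as the basic finiteness and triangulation properties of semialgebraic sets \cite{BCR}, without further mention.

\begin{lemma}\label{l-ci}
Let $Y$ be an $(m,e)$-manifold.

{\rm (1)} An arbitrarily small change of the equations makes $Y$ nonsingular and, if $m\ge2$ and $e\ge4$, factorial.

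{\rm (2)} The total Betti number of $Y$ is at most $Be^n$, where $B$ is a constant.

{\rm (3)} Let $Y$ be nonsingular and non-empty. Then $X$ is irreducible, each non-empty open subset of $Y$ is Zariski dense in $X$, and each section of $\cO_X(D)$ is the restriction of a form. Furthermore,
$$\dim V_e|_Y=\binom{e+n}{n}-(n-m),\qquad \dim V_D|_Y\ge\frac{e^{n-m}(D-ne)^m}{m!}\quad\text{for}\ D\ge ne.$$
\end{lemma}

{\bf Proof.} Item (1) follows from Bertini's theorem, the Grothendieck--Lefschetz theorem for $m\ge3$ \cite[Chapter IV]{Ha}, and the Noether--Lefschetz theorem for $m=2$ \cite{De}. The latter excludes countably many proper subvarieties of the space of equations, and real points outside them are dense. Item (2) follows from (1) and the Smith--Thom inequality \cite{Th}, since the total Betti number of a nonsingular $X$ is $O(e^n)$. Item (3) lists standard properties of complete intersections. The dimensions are read from the Hilbert series $(1+t+\dots+t^{e-1})^{n-m}(1-t)^{-m-1}$.
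\proofend

\subsection{Functions that change sign}

The point of the next lemma is that the degree does not depend on the number of submanifolds.

\begin{lemma}\label{l-sign}
Let $c<n$, and let $\alpha_i=a_i\,db_i-b_i\,da_i$, $i=1,\dots,c$, where $a_i,b_i\in V_e$. Put $J=\det\langle\alpha_i,\alpha_j\rangle$. Consider finitely many connected real analytic submanifolds $W\subset\RP^n$ of dimension $n-c$ such that all $\alpha_i$ vanish on $TW$, while $J>0$ on $W$ and $J=0$ on $\overline W\setminus W$. Then some $G\in V_{8ne}$ takes both signs on each $W$.
\end{lemma}

Taking $a_i=1$, we may use exact forms $\alpha_i=db_i$.

\medskip

{\bf Proof.} The functions $\varphi\in V_2$ for which $J\varphi$ is constant on a given $W$ form a proper subspace. Choose a positive $\varphi$ outside these subspaces, and put $\psi=J\varphi$. For $u\in V_2$, let $G$ be the determinant of the matrix of scalar products of $\alpha_1,\dots,\alpha_c,d\psi$ with $\alpha_1,\dots,\alpha_c,du$. We have $J\in V_{4ce}$ and $G\in V_{8ce+4}\subset V_{8ne}$. On $W$, we have $G=J\cdot\xi\psi$, where $\xi$ is the gradient field of $u|_W$.

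The maximum of $\psi$ on $\overline W$ is attained at a point $w\in W$. Since $\psi|_W$ is analytic and non-constant, the lowest term of the Taylor series of $\psi|_W-\psi(w)$ at $w$ is a non-zero form on $T_wW$. For a generic $u$, this form does not vanish at $\xi(w)$, for all $W$ at once. Then $\psi$ has a strict local maximum at $w$ along the trajectory of $\xi$, and hence $\xi\psi$ takes both signs.
\proofend

\subsection{Dual graphs}

Let $Y$ be an $(m,e)$-manifold, and let $0$ be a regular value of $f|_Y$, where $f\in V_D$. The connected components of $Y\cap\{f\ne0\}$ are called {\it regions}, and those of $Y\cap\{f=0\}$ are called {\it sheets}. Each sheet is adjacent to one positive and one negative region. The {\it dual graph} has the regions as vertices and the sheets as edges. The {\it distance} between two points off the sheets is the distance in this graph between their regions; it may be infinite. A set of points is {\it $k$-separated} if all pairwise distances are at least $k$. If $Y'\subset Y$ is an $(m-1,e')$-manifold transversal to the sheets, then distances in $Y'$ are at least those in $Y$.

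Let $M$ be a connected component of $Y$, and let $P\subset M$ be a non-empty finite set disjoint from the sheets. Call a vertex {\it marked} if its region meets $P$. The {\it core} of $(M,P,f)$ is the graph obtained from the dual graph of $M$ by deleting unmarked vertices of valency one, with their edges, for as long as possible.

\section{Connected interpolation in any dimension}\label{s-res}

\subsection{Generic configurations}

\begin{theorem}\label{t-sphere}
There is a constant $C$ with the following property. Let $1\le m<n$ and $N\ge1$, and let $d\ge CN^{1/n}$ be even. Then each configuration of $N$ points outside a proper algebraic subset of $(\RP^n)^N$ lies on a nonsingular real complete intersection of $n-m$ hypersurfaces of degree $d$ whose real part is diffeomorphic to $S^m$.
\end{theorem}

The proof is given in Section \ref{s-sphere}.

\begin{remark}
For $m=1$, we obtain a smooth closed curve through the points that meets each hypersurface of degree $D$ not containing it at $O(DN^{1-1/n})$ points. The same curve and the same constant serve for all $D$. Joining the points by segments in their order along the curve, one recovers the bound of \cite{CW} for generic points and hyperplanes.
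\end{remark}

\subsection{Arbitrary configurations}

Denote by $c_{n,m}(\delta)$ the largest $N$ such that any $N$ points of $\RP^n$ lie in one connected component of the real part of a real projective variety of pure dimension $m$ and degree at most $\delta$. Here the variety may be singular or reducible.

\begin{theorem}\label{t-growth}
There are positive constants $C_1$, $C_2$ such that, for all $1\le m<n$ and $\delta\ge1$,
$$C_1\,\delta^{\,n/(n-m)}\le c_{n,m}(\delta)\le C_2\,\delta^{\,n/(n-m)}.$$
\end{theorem}

The proof is given in Section \ref{s-growth}. It does not yield the optimal constants.

\subsection{Connected sections}

Both theorems rest on the following statement.

\begin{theorem}\label{t-sect}
There is an integer constant $\lambda$ with the following property. Let $M$ be a connected component of a nonsingular $(m,e)$-manifold, $m\ge2$, and let $P\subset M$ consist of $N$ points, $2\le N\le e^n$. Then there is $f\in V_{\lambda e}$, not identically zero on $M$, such that $P$ lies in one connected component of $M\cap\{f=0\}$.
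\end{theorem}

The proof is given in Section \ref{s-sect}. Note that $M$ is not assumed to be simply connected. This is what allows us to apply the theorem repeatedly.

\section{Connected sections: proof of Theorem \ref{t-sect}}\label{s-sect}

\subsection{A packing estimate}

\begin{lemma}\label{l-pack}
There are constants $A_1,\dots,A_n\ge1$ with the following property. Let $Y$ be an $(m,e)$-manifold, let $0$ be a regular value of $f|_Y$, where $f\in V_D$, and let $k\ge A_m(1+D/e)$. Then each $k$-separated set $\Pi\subset Y$ has fewer than $A_me^n$ points.
\end{lemma}

{\bf Proof.} Let $m=1$. Then $Y$ consists of at most $Be^n$ circles, and $f$ has at most $De^{n-1}$ zeros on $Y$ by B\'ezout's theorem. A circle carrying $j\ge2$ points of $\Pi$ carries at least $jk$ zeros. Hence $|\Pi|\le Be^n+De^{n-1}/k$, and we can take $A_1=B+2$.

Let $m\ge2$. Put $A=A_{m-1}$ and $r=\lceil2\,n!\,A\rceil$, and take
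$$A_m=\max\{8rA,\ 2A(8n)^n+2^n\}.$$
Suppose that $|\Pi|\ge A_me^n$. We may assume that $Y$ is nonsingular. By Lemma \ref{l-ci}(3), the number $h=\dim V_e|_Y$ satisfies
$$e^n/n!+1\le h\le(2e)^n.$$

Since $m\ge2$, a general section of $X$ by a hypersurface of degree $e$ is irreducible and is determined by $h-1$ general points on it. Thus the section through $h-1$ general points of $X$ is general. The regions are Zariski dense in $X$, so we can move the points of $\Pi$ inside their regions to achieve the following, for each subset $T\subset\Pi$ of $h-1$ points:
\begin{itemize}
\item up to a factor, there is a unique non-zero $g_T\in V_e|_Y$ vanishing on $T$;
\item $Y_T=Y\cap\{g_T=0\}$ is a nonsingular $(m-1,e)$-manifold transversal to the sheets.
\end{itemize}
For $p\in T$, let $K(T,p)$ be the component of $Y_T$ through $p$. Say that $p$ is {\it long} in $T$ if $K(T,p)$ meets a region of $Y$ at distance at least $k/4$ from $p$, and {\it short} otherwise.

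\smallskip
{\bf(1)} Suppose that, for some $T$, at least half of the points are long in $T$. Put $\kappa=\lfloor k/(4r)\rfloor$, so that $\kappa\ge k/(8r)\ge A(1+D/e)$. For each long $p$, the connected manifold $K(T,p)$ contains points at distances $\kappa,2\kappa,\dots,r\kappa$ from $p$, measured in $Y$. Points arising from the same $p$ are at least $\kappa$ apart, and points arising from different $p$ are at least $k/2$ apart. We obtain a $\kappa$-separated subset of $Y_T$ with at least $r(h-1)/2\ge Ae^n$ points. This contradicts the induction hypothesis.

\smallskip
{\bf(2)} Otherwise, $p$ is short in $T$ for more than half of all pairs $(T,p)$. Group these pairs according to $S=T\setminus\{p\}$. We find a set $S$ of $h-2$ points such that more than half of the points $p\in\Pi\setminus S$ are short in $S\cup\{p\}$. Let $\Pi'$ be the set of these points, and put $K_p=K(S\cup\{p\},p)$.

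Choose $a,b\in V_e$ whose restrictions form a basis of the space of elements of $V_e|_Y$ vanishing on $S$, and put $\alpha=a\,db-b\,da$. For $T=S\cup\{p\}$, complete $g_T$ to a basis $g_T,g'$ of the span of $a$ and $b$. At the points of $Y_T$, the form $\alpha$ is a non-zero constant multiple of $g'\,dg_T$. The function $g'$ does not vanish identically on $K_p$, since $K_p$ is Zariski dense in the nonsingular complete intersection cut on $X$ by $g_T$. Thus Lemma \ref{l-sign} applies to the forms $df_1,\dots,df_{n-m},\alpha$ and to one component of $K_p\setminus\{g'=0\}$ for each $p\in\Pi'$. It gives $G\in V_{8ne}$ that takes both signs on every $K_p$.

After adding a small constant to $G$, we may assume that $Y'=Y\cap\{G=0\}$ is an $(m-1,8ne)$-manifold transversal to the sheets. It meets each $K_p$. By transversality, a region whose closure contains a point of $Y'\cap K_p$ meets both $Y'$ and $K_p$. Hence $Y'$ has a point at distance less than $k/4$ from each $p\in\Pi'$. These points form a $(k/2)$-separated subset of $Y'$, and their number is at least $(|\Pi|-h)/2\ge A(8ne)^n$. Since $k/2\ge A(1+D/(8ne))$, this again contradicts the induction hypothesis.
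\proofend

For the rest of this section, $M$ and $P=\{p_1,\dots,p_N\}$ are as in Theorem \ref{t-sect}, $Y\supset M$ is the given $(m,e)$-manifold, and $D\ge e$ is even. Call $f\in V_D$ {\it generic} if $0$ is a regular value of $f|_Y$ and $f$ has no zeros on $P$. Generic functions are dense in $V_D$.

\begin{lemma}\label{l-core}
There is a constant $C_0$ such that, for each generic $f\in V_D$, the core of $(M,P,f)$ has at most $C_0De^{n-1}$ edges.
\end{lemma}

{\bf Proof.} There is a map of $M$ to its dual graph that is surjective on $H_1$. Hence the first Betti number $\beta$ of the core is at most $Be^n$. The marked vertices and the vertices of valency at least three divide the core into chains whose interior vertices have valency two. Let $\nu$ be the number of chains. At most $2\nu/3$ vertices have valency at least three, so $\nu\le N+2\nu/3+\beta$. Thus $\nu\le3(B+1)e^n$.

Put $k=\lceil A_m(1+D/e)\rceil\le3A_mD/e$. In a chain with $l$ edges, select the vertices in the positions $k,2k,\dots$ not exceeding $l-k$. There are at least $l/k-2$ of them. The vertices selected in all the chains are at least $k$ apart in the core. The same holds in the dual graph of $M$, which is obtained from the core by attaching trees. By Lemma \ref{l-pack}, the number of edges of the core is at most $k(A_me^n+2\nu)$.
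\proofend

\subsection{Routes}

For $f\in V_D$ and $t\ge0$, put
$$M^+_t=M\cap\{f\ge-t\},\qquad M^-_t=M\cap\{f\le t\}.$$
Let $\gamma\in H_1(M,P)$ be a class with $\partial\gamma=p_1+p_j$ for some $j\ge2$. Let $s$ be a sign, put $s_i=(-1)^{i-1}s$, and let $\ell\ge1$.

\begin{definition}
A {\it route} of type $(\gamma,s,\ell)$ and {\it tolerance} $t$ consists of points $x_0=p_1,x_1,\dots,x_\ell=p_j$ and singular $1$-chains $z_1,\dots,z_\ell$ such that $z_i$ lies in $M_t^{s_i}$, $\partial z_i=x_{i-1}+x_i$, and $z_1+\dots+z_\ell$ represents $\gamma$. We call $\ell$ its {\it length}. Denote by $\tau(f;\gamma,s,\ell)$ the infimum of the tolerances of such routes.
\end{definition}

The chain $z_i$ may be zero when $x_{i-1}=x_i$. Routes of tolerance $\max|f|$ exist, so $\tau$ is finite. It is $1$-Lipschitz in $f$ for the uniform norm on $M$, and
\begin{equation}\label{e-odd}
\tau(-f;\gamma,s,\ell)=\tau(f;\gamma,-s,\ell).
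\end{equation}
The number of sign changes of $f\in V_D$ along a fixed semialgebraic path is bounded independently of $f$. Hence there is $\ell_0$ such that, for all $f$ and $j$, some route of tolerance $0$ and length at most $\ell_0$ ends at $p_j$. Let $\tau(f)$ be the vector whose coordinates are the numbers $\tau(f;\gamma,s,\ell)$ for all $\gamma$, $s$, and $\ell\le\ell_0$. It has finitely many coordinates.

\begin{lemma}\label{l-sym}
Suppose that $\tau(f;\gamma,+,\ell)=\tau(f;\gamma,-,\ell)$ for all $\gamma$ and all $\ell\le\ell_0$. Then $P$ lies in one connected component of $Z=M\cap\{f=0\}$.
\end{lemma}

{\bf Proof.} We first show that an infimum equal to zero is attained. Triangulate $M$ so that $Z$ is a full subcomplex and the points of $P$ are vertices. A point of a simplex can be written as $(1-\mu)y+\mu y'$, where $y$ lies in the face contained in $Z$ and $y'$ lies in the opposite face. Replacing $\mu$ with $\max\{0,2\mu-1\}$ defines a map $M\to M$ homotopic to the identity relative to $P$. It preserves $M_0^\pm$ and sends a neighborhood of $Z$ to $Z$. For small $t$, it therefore takes routes of tolerance $t$ to routes of tolerance $0$ of the same type.

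Suppose that no component of $Z$ contains both $p_1$ and some point $p=p_j$, $j\ge2$. Take a route of tolerance $0$ ending at $p$ whose length $\ell$ is minimal over all $\gamma$ and $s$. By the hypothesis and the preceding paragraph, there is a second route of tolerance $0$ with the same $\gamma$ and $\ell$ and the opposite sign. Denote the two routes by $(x_i,z_i)$ and $(x'_i,z'_i)$ so that $z_\ell$ lies in $M^+_0$ and $z'_\ell$ lies in $M^-_0$.

By minimality, $x_{\ell-1}\ne p\ne x'_{\ell-1}$. Hence $p$ belongs to the supports of both $z_\ell$ and $z'_\ell$, and so $p\in Z$. Let $K$ be the component of $Z$ through $p$. It does not contain $p_1$. Nor does it contain $x_i$ or $x'_i$ with $0<i<\ell$, since otherwise we could shorten a route by adding a path in $K$ to its $i$-th chain.

Choose a continuous function $\rho:M\to[0,1]$ equal to $0$ on $K$, and equal to $1$ on $Z\setminus K$, on $P\setminus K$, and at all $x_i,x'_i$ with $i<\ell$. Glue two copies $I^+$, $I^-$ of $[0,1]$ along their endpoints into a circle $S^1$. Sending $M_0^\pm$ to $I^\pm$ by $\rho$, we get a continuous map $(M,P)\to(S^1,\{0,1\})$. It takes each of the chains $z_i,z'_i$ with $i<\ell$ to a cycle in an interval. Therefore the image of $\gamma$ is $[I^+]$ according to the first route, and $[I^-]$ according to the second. These classes are distinct in $H_1(S^1,\{0,1\})$, a contradiction.
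\proofend

\begin{lemma}\label{l-values}
For each $f\in V_D$, the coordinates of $\tau(f)$ take at most
$$R=2(B+1)e^n+2C_0De^{n-1}$$
distinct non-zero values.
\end{lemma}

{\bf Proof.} The condition is closed, so we may assume that $f$ is generic. Let $Z'$ be the union of the sheets that are edges of the core. Let $Q$ consist of $P$ and of one point on each of these sheets. We claim that any route can be replaced with a route of the same type and tolerance all of whose points $x_i$ belong to $Q$. This is clear for $\ell=1$, so let $\ell\ge2$.

Each $z_i$ is the sum of a cycle in $M^{s_i}_t$ and, if $x_{i-1}\ne x_i$, of a semialgebraic path in $M^{s_i}_t$. Put the cycles aside and concatenate the paths. We get a path $c:[0,1]\to M$ and times $0=r_0\le\dots\le r_\ell=1$ such that
\begin{equation}\label{e-path}
c([r_{i-1},r_i])\subset M_t^{s_i}\quad\text{whenever}\quad r_{i-1}<r_i.
\end{equation}
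We modify these data in three stages.

\smallskip
{\bf(1)} Let $M'$ be the union of the closures of the regions of the core. The closure $E$ of a component of $M\setminus M'$ meets $M'$ in a single sheet, and the dual graph of $E$ is a tree. Replace each excursion of $c$ into $E\setminus M'$ with a path in that sheet, run over the same time interval. Since $f=0$ on the sheet, (\ref{e-path}) is preserved. The class of $c$ changes by a cycle in $E$. By the Mayer--Vietoris sequence, this cycle is homologous to a sum of cycles each of which lies in the closure of one region, hence in $M_0^+$ or in $M_0^-$. Since $s_1\ne s_2$, we can compensate by adding these cycles to $z_1$ and $z_2$. Thus we may assume that $c$ lies in $M'$.

\smallskip
{\bf(2)} Let $I$ be a component of $[0,1]\setminus c^{-1}(Z')$ that contains some of the times $r_1,\dots,r_{\ell-1}$, say $r_i,\dots,r_j$. The set $c(\overline I)$ lies in the closure of one region. Hence it lies in $M_0^{s_u}$ for $u=i$ or $u=i+1$. Move those of $r_i,\dots,r_j$ whose index is less than $u$ to the left end of $I$, and the others to the right end. The $u$-th time interval then contains $I$, the other time intervals do not grow, and (\ref{e-path}) is preserved. After doing this for all such $I$, each point $x_i=c(r_i)$ lies in $Z'\cup P$.

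\smallskip
{\bf(3)} If $x_i\in Z'$, join it inside its sheet to the point of $Q$ on that sheet, and add this path to both $z_i$ and $z_{i+1}$. The claim is proved.

\smallskip
Let $H^\pm_t\subset H_1(M,Q)$ be the subspace of classes represented by chains in $M_t^\pm$. The map $H_1(M,P)\to H_1(M,Q)$ is injective. By the claim, a route of type $(\gamma,s,\ell)$ and tolerance $t$ exists if and only if $\gamma=\gamma_1+\dots+\gamma_\ell$ with $\gamma_i\in H^{s_i}_t$ and $\partial\gamma_i=x_{i-1}+x_i$ for some $x_i\in Q$, $x_0=p_1$. So a non-zero coordinate of $\tau(f)$ is a value of $t$ at which one of the two increasing families $H^\pm_t$ jumps. There are at most $2\dim H_1(M,Q)\le2(Be^n+|Q|)$ such values, and Lemma \ref{l-core} completes the proof.
\proofend

\subsection{End of the proof}

Define a map $\Phi$ on $V_D|_M$ by
$$\Phi(f)=\big(\tau(f;\gamma,+,\ell)-\tau(f;\gamma,-,\ell)\big)_{\gamma,\ \ell\le\ell_0}.$$
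It is continuous, and it is odd by (\ref{e-odd}). The vectors whose coordinates take at most $R$ distinct non-zero values form a finite union of linear subspaces of dimension at most $R$. Since $\Phi(f)$ depends linearly on $\tau(f)$, Lemma \ref{l-values} shows that the image of $\Phi$ also lies in such a union. Choose a linear map $\pi$ to $\R^{\lfloor R\rfloor}$ that is injective on each subspace of this union.

Take $D=\lambda e$. By Lemma \ref{l-ci}(3),
$$\dim V_D|_M\ge\frac{(\lambda-n)^m}{m!}\,e^n,\qquad\text{whereas}\qquad R=2(B+1+C_0\lambda)\,e^n.$$
Since $m\ge2$, we have $\dim V_D|_M>R$ for a sufficiently large constant $\lambda$. By the Borsuk--Ulam theorem, $\pi\circ\Phi$ vanishes at a non-zero $f\in V_D|_M$. Then $\Phi(f)=0$, and Lemma \ref{l-sym} applies.
\proofend

\section{Spheres through generic points: proof of Theorem \ref{t-sphere}}\label{s-sphere}

Say that a finite set $P$ is {\it $(m,e)$-approximable} if, for any choice of neighborhoods of its points, some connected component of some $(m,e)$-manifold meets all these neighborhoods.

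\subsection{Smoothing}

\begin{lemma}\label{l-smooth}
Let $M$ be a component of a factorial $(m,e)$-manifold $Y$, $m\ge2$. Let $f\in V_D$, $D\ge e$, be not identically zero on $M$. Then a finite set $P$ contained in one component of $M\cap\{f=0\}$ is $(m-1,64n^2D)$-approximable.
\end{lemma}

{\bf Proof.}
{\bf(1)} We first make $f$ reduced. The support of the divisor cut on $X$ by the numerator of $f$ is invariant under conjugation. Since $Y$ is factorial, this support is the divisor of a real form of degree at most $D$. If that degree is odd, multiply the form by a general real linear form. Replacing $f$ with the resulting function, we only enlarge its zero set. The set $\Sigma$ of critical points of $f|_M$ on the zero level now lies in the singular locus of a reduced divisor, so $\dim\Sigma\le m-2$.

\smallskip
{\bf(2)} Next we pass to two transversal hypersurfaces. Call the components of $(M\cap\{f=0\})\setminus\Sigma$ {\it walls}. Put $D_1=8nD$. By Lemma \ref{l-sign}, applied to $df_1,\dots,df_{n-m},df$, some $g\in V_{D_1}$ takes both signs on each wall. Adding a small constant, we make $0$ a regular value of $g$ on $Y$ and on each wall. On each wall, choose a zero $w$ of $g$. Near $w$, the functions $f$ and $g$ are part of a coordinate system on $M$.

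Take $\varepsilon>0$ so small that the restrictions of $f$ to $Y$ and to $Y\cap\{g=0\}$ have no critical values $t$ with $0<|t|\le\varepsilon$. Let $U$ be the component of $M\cap\{|f|\le\varepsilon\}$ containing $P$. It is a compact connected manifold with boundary. By Ehresmann's theorem, each component of $U\setminus\{f=0\}$ contains exactly one component of $\partial U$. Since $\dim\Sigma\le m-2$, the set $U\setminus\Sigma$ is connected. Hence any two components of $U\setminus\{f=0\}$ are linked by a sequence of components in which consecutive ones lie on the two sides of a wall.

For small $\varepsilon$, consider the coordinate segment through $w$ on which only $f$ varies, from $-\varepsilon$ to $\varepsilon$. It lies in $\{g=0\}$ and joins the components of $\partial U$ on the two sides of the wall. Put $a=f^2-\varepsilon^2$. We conclude that $\partial U$ lies in one connected component $Z$ of $Y\cap\{ag=0\}$. As $f$ does not vanish identically near any point of $M$, the set $\partial U$ meets the prescribed neighborhoods of the points of $P$ when $\varepsilon$ is small.

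The hypersurfaces $\{a=0\}$ and $\{g=0\}$ of $Y$ are regular and transversal. Perturb $a$ and $g$ slightly in $V_{D_1}$ so that their numerators cut on $X$ a nonsingular subscheme of codimension two. This moves $Z$ by a small isotopy. Put $\Lambda=Y\cap\{a=g=0\}$.

\smallskip
{\bf(3)} Finally, we smooth $\{ag=0\}$. Let $G\in V_{8nD_1}$ have $0$ as a regular value on $Y\cap\{a=0\}$, on $Y\cap\{g=0\}$, and on $\Lambda$. This can always be achieved by adding a small constant. Put
$$Y_\eta=Y\cap\{ag=\eta G\}.$$
For all small $\eta>0$, this is an $(m-1,8nD_1)$-manifold. Indeed, where $G=0$, this follows from the choice of $G$, and elsewhere from the finiteness of the set of critical values of $ag/G$. It remains to choose $G$.

Let $m\ge3$. By Lemma \ref{l-sign}, applied to $df_1,\dots,df_{n-m},da,dg$, we can take $G$ with a zero on each component of $\Lambda$. Near such a zero, $a$, $g$, and $G$ are part of a coordinate system. The cross formed by the $a$-axis and the $g$-axis lies in every $Y_\eta$, and it enters each component of $Z\setminus\Lambda$ adjacent to the given component of $\Lambda$. In each component of $Z\setminus\Lambda$, choose a compact connected set meeting all the crosses that enter it, in such a way that the chosen sets together meet all the prescribed neighborhoods. By the implicit function theorem, a small normal displacement takes these sets into $Y_\eta$ and fixes their points at which $G=0$. Since $Z$ is connected, the displaced sets and the crosses form a connected subset of $Y_\eta$, as required.

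Let $m=2$. Then $Z$ is a circle or a connected graph with vertices of valency four. The set $\Lambda$ lies in a reduced zero-dimensional complete intersection of forms of degree at most $D_1$, and such a scheme imposes independent conditions on forms of any degree at least $nD_1$. So we can prescribe the signs of $G$ on $\Lambda$, that is, choose either of the two smoothings at each vertex. Take a smoothing of $Z$ with the least number of circles. If there were several circles, two of them would pass by the same vertex, and changing the smoothing there would merge them. Hence $Z$ is replaced with a single circle.
\proofend

\begin{lemma}\label{l-curve}
There is a constant $C'$ such that, for each $N\ge2$, all sets of $N$ points of $\RP^n$ are $(1,e)$-approximable for some even $e\le C'N^{1/n}$ depending only on $N$.
\end{lemma}

{\bf Proof.} Let $e_n$ be the least even integer not less than $\max\{4,N^{1/n}\}$, and put $e_{m-1}=64n^2\lambda e_m$. Any set $P$ of $N$ points is $(n,e_n)$-approximable. Suppose that it is $(m,e_m)$-approximable, $m\ge2$, and fix open neighborhoods of its points. By Lemma \ref{l-ci}(1), they are met by a component $M$ of a factorial $(m,e_m)$-manifold. Choose $N$ distinct points of $M$, one in each neighborhood, and apply Theorem \ref{t-sect} and Lemma \ref{l-smooth} to them. We find that $P$ is $(m-1,e_{m-1})$-approximable. Take $e=e_1$.
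\proofend

\subsection{Selection of one component}

\begin{lemma}\label{l-select}
Let $O$ be a component of a nonsingular $(1,e)$-manifold $Y$, and put $u=(n-1)e$. Then some $G\in V_{2u}$ is positive on $O$ and negative on $Y\setminus O$.
\end{lemma}

{\bf Proof.} By the Stone--Weierstrass theorem, there is a real form $G_0$ of some degree $2j$ with the required signs. Its divisor on $X$ has no real points, so it can be written as $E+\overline E$ with $E$ effective of degree $j\deg X$. By adjunction, the genus $g$ of $X$ satisfies $2g-2=(u-n-1)\deg X$. The line bundle $\cO_X(u-j)\otimes\cO_X(E)$ has degree $u\deg X\ge2g$ and is therefore generated by global sections $\sigma_1,\dots,\sigma_r$.

View the $\sigma_i$ as rational sections of $\cO_X(u-j)$ with poles bounded by $E$, and let $\overline\sigma_i$ be the conjugate sections. Then $G_0\sum_i\sigma_i\overline\sigma_i$ is a real regular section of $\cO_X(2u)$, and at each real point it has the sign of $G_0$. By Lemma \ref{l-ci}(3), it is the restriction of a real form.
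\proofend

\subsection{End of the proof}

We may assume that $N\ge2$. Take $e$ as in Lemma \ref{l-curve}, put $C=2nC'$, and note that $d\ge2ne$. Fix $N$ non-empty open subsets of $\RP^n$. They are all met by a component $O$ of a nonsingular $(1,e)$-manifold $Y=\{f_1=\dots=f_{n-1}=0\}$.

Multiply the function of Lemma \ref{l-select} by an element of $V_2$ that is negative in a small ball centered on $O$ and positive outside its closure. We get $G\in V_{2ne}$ such that $I=Y\cap\{G\ge0\}$ is a closed arc meeting all the given open sets, and the only zeros of $G|_Y$ are simple zeros at the ends of $I$. Consider the system
$$f_1=\dots=f_{n-m-1}=0,\qquad f_{n-m}^2+\dots+f_{n-1}^2=\varepsilon^2G.$$
As $\varepsilon\to0$, its real solutions are confined to an arbitrarily small neighborhood of $I$. There we can use $f_1,\dots,f_{n-1}$ and a parameter $v$ along $O$ as coordinates. After the substitution $(f_{n-m},\dots,f_{n-1})=\varepsilon y$, the system becomes a small perturbation of the regular equation
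$$|y|^2=G|_O(v),\qquad y\in\R^m,$$
which defines an $m$-sphere. So, for small $\varepsilon$, the system defines an $(m,d)$-manifold diffeomorphic to $S^m$ and meeting all the given open sets. By Lemma \ref{l-ci}(1), we can make it nonsingular.

Thus the configurations that satisfy the conclusion of the theorem are dense in $(\RP^n)^N$. They form a semialgebraic set, because the admissible systems of equations form a union of connected components of the space of nonsingular real systems. The complement of a dense semialgebraic set lies in a proper algebraic subset.
\proofend

\section{Arbitrary points: proof of Theorem \ref{t-growth}}\label{s-growth}

Let $P$ be any configuration of $N$ points, and let $d$ be the least even integer not less than $CN^{1/n}$. Choose configurations $P_i\to P$ to which Theorem \ref{t-sphere} applies, and let $X_i\supset P_i$ be the corresponding complete intersections. By compactness of the Chow variety, a subsequence of the $X_i$ converges to an effective $m$-cycle of degree $d^{n-m}$. Its support $X$ is the Hausdorff limit of this subsequence, and so is invariant under conjugation. Along a further subsequence, the real parts of the $X_i$ converge to a compact connected set. This set contains $P$ and consists of real points of $X$. Hence $c_{n,m}(d^{n-m})\ge N$. Since $c_{n,m}$ is non-decreasing and $c_{n,m}(1)\ge2$, the lower bound follows.

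For the upper bound, take $N$ general points, and let $t\ge0$ be the largest integer with $\binom{t+n}{n}\le N$. Then $N\le(t+2)^n$, and no non-zero form of degree $t$ vanishes at all the points. By \cite{Ch}, the Hilbert function of a reduced projective variety of pure dimension $m$ and degree at most $\delta$ does not exceed $\delta\binom{t+m}{m}$ in degree $t$. If such a variety contains the points, then
$$\delta\ \ge\ \binom{t+n}{n}\Big/\binom{t+m}{m}\ \ge\ \frac{m!}{n!}\,(t+2)^{n-m}\ \ge\ \frac{m!}{n!}\,N^{(n-m)/n}.$$
\proofend

\end{document}
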